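\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathbb{U}}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title{The Terwilliger algebra of finite polar spaces,\\ weighted flags and $U_q(gl_3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The module spanned by all the isotropic subspaces of a finite classical polar space is decomposed under the Terwilliger algebra attached to a maximal isotropic subspace. All six families and all prime powers $q$ are covered. Each irreducible submodule is shown to be the tensor product of a $U_{\sqrt q}(gl_3)$-module and a thin module. The isomorphism classes and their multiplicities are determined. Fixing the dimension of the subspaces yields an irreducible decomposition for every polar Grassmann graph. The maximal dimension contains the theorem of Bernard, Cramp\'e and Vinet on symplectic dual polar graphs.
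\end{abstract}

\section{Introduction}

The isotropic subspaces of a given dimension in a finite polar space carry an association scheme \cite{St80}. For the maximal dimension, this is the $P$- and $Q$-polynomial scheme of a dual polar graph \cite{BCN}. The smaller dimensions give the polar Grassmann graphs, which in general are not distance-regular.

The Terwilliger algebra \cite{TerI} describes how such a structure looks from a reference point. For dual polar graphs, its irreducible modules are thin \cite{TerIII}. They are Leonard systems of dual $q$-Krawtchouk type, labeled by triples $(r,t,d)$ and related to $U_q(sl_2)$ \cite{Wor}. Earlier, Stanton \cite{St81} had decomposed the eigenspaces under a vertex stabilizer for three of the families. Bernard, Cramp\'e and Vinet \cite{BCV} treated the type $C_D(q)$ with $q$ prime. They showed that the adjacency matrix is a direct sum of weighted subspace lattices, and deduced which triples occur and how often. They left open the prime powers and the other types. Their lattices were later connected with weighted hypercubes \cite{BPV}, and Terwilliger \cite{TerN} found one such lattice, the nucleus, in every nonbipartite dual polar graph.

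These works concern maximal isotropic subspaces. Here we remove the restrictions on the type, on the field and on the dimension together. We study the algebra $\T$ generated by the incidence matrices between isotropic subspaces of all dimensions, and by the projectors which record the position of a subspace relative to a maximal one. Its analogue for projective geometries was investigated by Watanabe \cite{Wat}.

Our central result is the complete decomposition of the standard module of $\T$. For a polar space of rank $D$ and parameter $e$, the irreducible modules are classified by a partition $\lambda$ with at most three parts and two integers $u,v$ such that
\[
0\le u\le v\le \tfrac12(D-|\lambda|)\le u+v+e .
\]
We give the action on each of them and its multiplicity. We also prove that the part of such a module in any one dimension is zero or irreducible for the algebra of that dimension alone. The main theorems of \cite{BCV} are the case of dimension $D$, symplectic type and $q$ prime.

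The method of \cite{BCV} diagonalizes an abelian group of automorphisms, whose counterpart is not abelian for three of the families. We use instead the invariant vectors of a family of unipotent groups, in the manner of Harish-Chandra's theory of cuspidal representations. Two-step flags and $U_{\sqrt q}(gl_3)$ then take the place of the subspace lattice and $U_{\sqrt q}(sl_2)$.

Section \ref{s2} introduces the algebras. Section \ref{s3} describes the two kinds of modules from which ours are built. In section \ref{s4}, the standard module is split into weighted flag spaces. Section \ref{s5} gives the irreducible submodules, their multiplicities and their restrictions to one dimension. The computation of the multiplicities is carried out in Appendix \ref{app}.

\section{The Terwilliger algebra of a polar space}\label{s2}

Let $q$ be a prime power. We write
\[
[m]=\frac{q^m-1}{q-1},\qquad [m]!=[1]\cdots[m],\qquad \qb{m}{k}=\frac{[m]!}{[k]!\,[m-k]!},\qquad (z)_m=\prod_{r=0}^{m-1}(1-zq^r).
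\]
Let $\U$ be a vector space over $\mathbb F_q$ with one of the following non-degenerate forms of Witt index $D$. We call $D$ the \emph{rank} and set $s=q^e$.
\[
\begin{array}{c|cccccc}
\text{type}&D_D(q)&{}^2A_{2D-1}(\sqrt q)&C_D(q)&B_D(q)&{}^2A_{2D}(\sqrt q)&{}^2D_{D+1}(q)\\ \hline
\text{form}&\text{quadr.}&\text{herm.}&\text{sympl.}&\text{quadr.}&\text{herm.}&\text{quadr.}\\
\dim\U&2D&2D&2D&2D+1&2D+1&2D+2\\
e&0&1/2&1&1&3/2&2
\end{array}
\]
A subspace is \emph{isotropic} if the form vanishes identically on it. Let $X$ be the poset of all isotropic subspaces, including $0$. The \emph{corank} of $y\in X$ is $D-\dim y$. For $q$ even, the posets of types $B_D(q)$ and $C_D(q)$ are isomorphic, so we may assume that $\U^\perp=0$.

We use three standard facts \cite{BCN,Tits}. For $K\in X$, the space $K^\perp/K$ has the same type as $\U$ and rank $D-\dim K$. Any two elements of $X$ are spanned by subsets of one system of mutually orthogonal hyperbolic pairs. Finally, the number of isotropic points in rank $n$ is $P_n=[n](1+sq^{n-1})$, so that
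\begin{equation}\label{points}
P_{n+1}=1+qP_n+sq^{2n}.
\end{equation}

The \emph{standard module} $V$ is the complex vector space with orthonormal basis $\{\ket y:y\in X\}$, and $V_\ell$ is spanned by the $\ket y$ with $\dim y=\ell$. The lowering matrix $L$ sends $\ket y$ to the sum of the $\ket{y'}$ over the hyperplanes $y'$ of $y$. The raising matrix is $R=L^t$. Together with the projectors onto the $V_\ell$, they generate the \emph{incidence algebra} $\mathcal I$.

Fix $x_0\in X$ of dimension $D$. Let $E^*_{\ell,a}$ project onto the span of the $\ket y$ with $\dim y=\ell$ and $\dim(y\cap x_0)=a$. The \emph{Terwilliger algebra} of the polar space is
\[
\T=\langle\, L,\ R,\ E^*_{\ell,a}\ :\ 0\le a\le\ell\le D\,\rangle .
\]
For each $\ell$, we also consider the algebra
\[
\T_\ell=\langle\, RL,\ LR,\ E^*_{\ell,a}\ :\ 0\le a\le \ell\,\rangle\quad\text{acting on }V_\ell .
\]
Up to multiples of the identity, $RL$ and $LR$ are the adjacency matrices of two graphs on the isotropic $\ell$-spaces. In the first, adjacent vertices share a hyperplane. In the second, the polar Grassmann graph, they span an isotropic $(\ell+1)$-space. On $V_D$ we have $LR=0$, and $A=RL-[D]$ is the adjacency matrix of the dual polar graph. Thus $\T_D$ is the usual Terwilliger algebra of that graph. All these algebras are closed under taking adjoints, so the orthogonal complement of a submodule is a submodule.

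\section{Thin modules, flags and $U_{\sqrt q}(gl_3)$}\label{s3}

\subsection{The modules of the incidence algebra}

The results of this subsection go back to \cite{St80,Ter90}; see also \cite{BKLW}. We prove them in the form needed later.

\begin{lemma}\label{cubic}
On vectors of corank $h<D$,
\[
RL^2-(q+1)LRL+qL^2R=-(q+1)\,(q^{D-h-1}+sq^{2h})\,L .
\]
\end{lemma}
\begin{proof}
Let $\dim y=m=D-h$ and $\dim z=m-1$. Counting walks from $y$ to $z$ gives the entries
\[
\begin{array}{l|ccc}
&RL^2&LRL&L^2R\\ \hline
z\subset y&[2][m-1]&P_{h+1}+[m]-1&[2]P_h\\
\dim(y\cap z)=m-2,\ y+z\in X&[2]&[2]&[2]\\
\dim(y\cap z)=m-2,\ y+z\notin X&[2]&1&0
\end{array}
\]
and all other entries vanish. The relation follows from \eqref{points}.
\end{proof}

For $0\le u\le v\le n$, let $\J_n(u,v)$ be the space with orthonormal basis $\ket h$, $u\le h\le v$, where $\ket h$ has corank $h$ and
\begin{equation}\label{phi}
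R\ket h=\sqrt{\varphi_h}\,\ket{h-1},\quad L=R^t,\quad
\varphi_h=q^u[v+1-h][h-u]\,(q^{n-u-v}+sq^{h-1}).
\end{equation}
It is irreducible, since $\varphi_h>0$ for $u<h\le v$. Expanding the product gives
\begin{equation}\label{phiexp}
(q-1)^2\varphi_h=-q^{n+1-h}-sq^{2h-1}+C_0+C_1q^h,
\end{equation}
with $C_0$ and $C_1$ independent of $h$.

\begin{proposition}\label{chains}
Every $\mathcal I$-submodule of $V$ is an orthogonal sum of modules isomorphic to some $\J_D(u,v)$.
\end{proposition}
\begin{proof}
It suffices to find one such summand in a non-zero submodule. Let $v$ be the largest corank present, and let $\xi_v$ be an eigenvector of $LR$ of corank $v$ in the submodule. Then $L\xi_v=0$. Put $\xi_{h-1}=R\xi_h$, and let $u$ be minimal with $\xi_u\ne0$. Apply the transpose of Lemma \ref{cubic} to $\xi_{h+1}$. By downward induction, $LR\xi_h=\psi_h\xi_h$ for scalars which satisfy $\psi_{v+1}=0$ and
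\[
\psi_{h+2}-(q+1)\psi_{h+1}+q\psi_h=-(q+1)(q^{D-h-1}+sq^{2h}),\qquad u\le h<v .
\]
Moreover $\psi_h\|\xi_h\|^2=\|\xi_{h-1}\|^2$, so $\psi_u=0$. By \eqref{phiexp} with $n=D$, the $\varphi_h$ solve the same recurrence. The difference $\psi_h-\varphi_h$ is therefore a combination of $1$ and $q^h$. It vanishes at $u$ and $v+1$, hence everywhere.
\end{proof}

\subsection{Two-step flags}

Let $K$ be a vector space of dimension $N$ over $\mathbb F_q$. Let $\F(K)$ have the orthonormal basis $\ket{U,U'}$ labeled by the flags $U\subseteq U'\subseteq K$. The \emph{weight} of a flag is
\[
(w_1,w_2,w_3)=(\dim U,\ \dim U'/U,\ \dim K/U'),
\]
and we regard the $w_i$ as diagonal matrices. The matrix $E_1$ (resp. $E_2$) sends a flag to the sum of the flags obtained by enlarging $U$ (resp. $U'$) by one dimension. Put $F_i=E_i^t$. The off-diagonal entries of $F_iE_i$ and $E_iF_i$ agree, so
\begin{equation}\label{comm}
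F_iE_i-E_iF_i=[w_{i+1}]-[w_i],\qquad i=1,2 .
\end{equation}
Let $\mathcal S_N$ be the algebra generated by the $E_i$, $F_i$ and $w_i$. We use the following known results.

Up to invertible factors depending on the weight, $E_i$ and $F_i$ represent the Chevalley generators of $U_{\sqrt q}(gl_3)$, and $\mathcal S_N$ is the commutant of $GL(K)$ \cite{BLM}. The module $\F(K)$ is the sum of the irreducible modules $M_\lambda$ of highest weight $\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3\ge0)$, $|\lambda|=N$. The multiplicity of $M_\lambda$ is the degree of a unipotent character \cite{Stein,DJ}:
\begin{equation}\label{dl}
d_\lambda=q^{\lambda_2+2\lambda_3}\,[N]!\ \frac{[\lambda_1-\lambda_2+1][\lambda_2-\lambda_3+1][\lambda_1-\lambda_3+2]}{[\lambda_1+2]!\,[\lambda_2+1]!\,[\lambda_3]!}.
\end{equation}
The module $M_\lambda$ has an orthonormal Gelfand--Tsetlin basis $\ket{\mu,a}$, labeled by the patterns
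\[
\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\lambda_3,\qquad \mu_1\ge a\ge\mu_2,
\]
on which $w_1=a$ and $w_2=\mu_1+\mu_2-a$. The vector $E_1\ket{\mu,a}$ is a multiple of $\ket{\mu,a+1}$, and $E_2\ket{\mu,a}$ is a combination of $\ket{\mu+(1,0),a}$ and $\ket{\mu+(0,1),a}$. Each coefficient is non-zero exactly when its label is a pattern \cite[Section 7.3]{KS}. From \eqref{comm} and induction on $a$,
\begin{equation}\label{EF}
(q-1)^2E_1F_1\ket{\mu,a}=(q^a-q^{\mu_2})(q^{\mu_1+1-a}-1)\ket{\mu,a}.
\end{equation}

\section{Invariant vectors of unipotent subgroups}\label{s4}

Let $K\subseteq x_0$ have dimension $N$, and put $n=D-N$. Let $V_K$ be the standard module of $K^\perp/K$, with raising matrix $R'$ and reference subspace $x_0/K$. We write $h$ for the corank in $K^\perp/K$. Let $O_K$ be the group of isometries of $\U$ which act trivially on $K$ and on $K^\perp/K$. It stabilizes $x_0$, so the space $V^{O_K}$ of its invariant vectors is a $\T$-submodule.

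To $y\in X$ we attach the triple
\[
\pi_K(y)=(U,U',z)=\big(y\cap K,\ \ y^\perp\cap K,\ \ ((y\cap K^\perp)+K)/K\big).
\]
It consists of a flag in $K$ and an isotropic subspace of $K^\perp/K$. The space $y/(y\cap K^\perp)$ is dual to $K/U'$, and $(y\cap K^\perp)/U\cong z$. Hence
\begin{equation}\label{grading}
\dim y=w_1+w_3+n-h,\qquad \dim(y\cap x_0)=w_1+\dim\big(z\cap(x_0/K)\big).
\end{equation}
In particular, the corank of $y$ is $w_2+h$.

\begin{lemma}\label{orbits}
Every such triple is a value of $\pi_K$, and the fibers of $\pi_K$ are the orbits of $O_K$.
\end{lemma}
\begin{proof}
The map $\pi_K$ is constant on orbits. Let $K^*$ be an isotropic subspace dual to $K$. Then $\U=K\oplus\U'\oplus K^*$, where $\U'=(K\oplus K^*)^\perp\cong K^\perp/K$. The isotropic subspace
\begin{equation}\label{split}
U\oplus z\oplus(K^*\cap U'^\perp)
\end{equation}
is sent to $(U,U',z)$. A system of hyperbolic pairs adapted to both $K$ and $y$ shows that every $y$ has the form \eqref{split} for some $K^*$. For two choices of $K^*$, the natural identifications of the three summands define an element of $O_K$. It maps one subspace \eqref{split} onto the other.
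\end{proof}

We thus have an isometry $\iota_K:\F(K)\otimes V_K\to V^{O_K}$, which sends $\ket{U,U'}\otimes\ket z$ to the normalized characteristic vector of the fiber. If an isometry $g$ of $\U$ fixes $K$ pointwise and induces $\bar g$ on $K^\perp/K$, then
\begin{equation}\label{equiv}
g\,\iota_K=\iota_K\,(1\otimes\bar g).
\end{equation}
The next proposition is a form of the geometric coproduct of Fan and Li \cite{FL}.

\begin{proposition}\label{coprod}
Under the identification $\iota_K$, we have $R=R_1+R_2+R_3$, where
\begin{equation}\label{R123}
R_1=q^{(w_3+n-h)/2}E_1,\qquad R_2=q^{(w_2+w_3)/2}R',\qquad R_3=\sqrt s\,q^{h+w_2/2}F_2 .
\end{equation}
\end{proposition}
\begin{proof}
Suppose that each element of one fiber has $d_+$ covers in a second fiber, and each element of the second has $d_-$ hyperplanes in the first. The corresponding entry of $R$ is then $\sqrt{d_+d_-}$.

To find $d_+$, take $y$ of the form \eqref{split}. Then
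\[
y^\perp/y=(U'/U)\oplus(z^\perp/z)\oplus(U'/U)^*,
\]
and the covers $\tilde y$ of $y$ are the isotropic points $\langle k+p+k^*\rangle$ of this space. There are three cases. In each, the weight is that of $\tilde y$.

\emph{Case 1: $p=0$ and $k^*=0$.} Only $U$ changes, and it is enlarged. Here $d_+=1$. A hyperplane of $\tilde y$ with a prescribed proper trace on $\tilde y\cap K$ can be chosen in $d_-=q^{\dim \tilde y-w_1}=q^{w_3+n-h}$ ways.

\emph{Case 2: $p\ne0$ and $k^*=0$.} Only $z$ changes, and it is enlarged by $p$. The vector $k$ is free, so $d_+=q^{w_2}$. The hyperplane now has a prescribed proper trace on $\tilde y\cap K^\perp$, so $d_-=q^{w_3}$.

\emph{Case 3: $k^*\neq0$.} Only $U'$ changes, and it is replaced by the kernel of $k^*$. Fix $k^*$, and choose $k_0\in U'/U$ forming a hyperbolic pair with it. The component of $k$ in the kernel is free, which gives a factor $q^{w_2}$. It remains to count the isotropic points not orthogonal to $k_0$ in the space $\langle k_0\rangle\oplus(z^\perp/z)\oplus\langle k^*\rangle$ of rank $h+1$. By \eqref{points}, there are $sq^{2h}$ of them. Thus $d_+=sq^{2h+w_2}$. Also $d_-=1$, because $y=\tilde y\cap U'^\perp$.
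\end{proof}

Define the \emph{core} $V^\circ$ of $V$ as the orthogonal complement of $\sum_{0\ne K\subseteq x_0}V^{O_K}$. It is a $\T$-submodule. If $K=y\cap x_0\neq 0$, then $O_K$ fixes $y$. The core is therefore supported on the subspaces $y$ with $y\cap x_0=0$. Let $V_K^\circ$ be the core of $V_K$, and set
\[
W(K)=\iota_K\big(\F(K)\otimes V_K^\circ\big).
\]
By \eqref{grading} and \eqref{R123}, this is a $\T$-submodule on which $\dim(y\cap x_0)$ acts as $w_1$.

\begin{proposition}\label{decomp}
The standard module is the orthogonal direct sum of the $W(K)$, where $K$ runs over all subspaces of $x_0$.
\end{proposition}
\begin{proof}
By the definition of the core,
\[
V^{O_K}=W(K)+\sum_{K\subsetneq K'\subseteq x_0}\iota_K\big(\F(K)\otimes V_K^{O_{K'/K}}\big).
\]
An element of $O_{K'}$ fixes $K$ pointwise and induces an element of $O_{K'/K}$. By \eqref{equiv}, the term labeled by $K'$ lies in $V^{O_{K'}}$. Downward induction gives $V^{O_K}\subseteq\sum_{K'\supseteq K}W(K')$. The case $K=0$ shows that the $W(K)$ span $V$.

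Now let $K\ne K'$, say $K'\not\subseteq K$, and write $K'=(K\cap K')\oplus K_1$. Since $K\oplus K_1$ is isotropic, we can choose $\U=K\oplus\U'\oplus K^*$ with $K_1\subseteq\U'$. Let $H$ be the group $O_{K_1}$ of the space $\U'$, extended by the identity on $K\oplus K^*$. It fixes $K'$ pointwise and moves the vectors of $K'^\perp$ only by elements of $K_1$. Hence $H\subseteq O_{K'}$, and the average over $H$ is the identity on $W(K')$. As $K_1\ne0$, the same orthogonal projector annihilates $V_K^\circ$, and therefore $W(K)$ by \eqref{equiv}. So $W(K)\perp W(K')$.
\end{proof}

\section{The irreducible $\T$-submodules}\label{s5}

\subsection{The irreducible decomposition of $V$}

By Proposition \ref{chains}, the core in rank $n$ is a sum of modules $\J_n(u,v)$. Let $c_n(u,v)$ denote their multiplicities. Then $W(K)$ is a sum of spaces
\[
W_{\lambda,u,v}=M_\lambda\otimes\J_n(u,v),\qquad n=D-|\lambda| .
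\]
The action of $\T$ on them is given by \eqref{R123}, with $L=R^t$ and with $E^*_{\ell,a}$ projecting onto $w_1=a$, $w_2+h=D-\ell$.

\begin{theorem}\label{main1}
For every type and every prime power $q$, the $\T$-modules $W_{\lambda,u,v}$ are irreducible, and different labels give non-isomorphic modules. Moreover,
\begin{equation}\label{mult}
V\cong\bigoplus_{\lambda,u,v}W_{\lambda,u,v}^{\oplus m(\lambda,u,v)},\qquad m(\lambda,u,v)=\qb Dn\,d_\lambda\,c_n(u,v).
\end{equation}
\end{theorem}
\begin{proof}
The decomposition follows from Proposition \ref{decomp}. By \eqref{grading} and \eqref{R123}, the element
\[
\sum_{\ell,a}q^{-(\ell-a)/2}E^*_{\ell+1,a+1}\,R\,E^*_{\ell,a}
\]
of $\T$ acts as $E_1$ on every $W(K)$. Its transpose acts as $F_1$. By \eqref{comm}, some element of $\T$ acts as $[w_2]-[w_1]$ on every $W(K)$. Thus $w_1$, $w_2$ and $h=D-\dim y-w_2$ are represented by elements of $\T$ which do not depend on $K$.

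On a fixed $W(K)$ we also obtain $w_3=N-w_1-w_2$. The parts of $R-R_1$ which preserve and lower $w_2$ are $R_2$ and $R_3$. Removing their diagonal factors gives $R'$ and $F_2$. The image of $\T$ on $W(K)$ is therefore the tensor product of $\mathcal S_N$ with the image of the incidence algebra on $V_K^\circ$. This proves irreducibility.

Finally, the spectra of $w_1$, $w_1+w_2$ and $h$ are isomorphism invariants. On $W_{\lambda,u,v}$, the extreme values of $w_1$ are $\lambda_3$ and $\lambda_1$. The maximum of $w_1+w_2$ is $\lambda_1+\lambda_2$, and the extreme values of $h$ are $u$ and $v$. The label is thus determined.
\end{proof}

It remains to give $c_n(u,v)$. For non-negative integers $j,p,\delta$, put $\rho=sq^{-\delta}$ and
\[
\eta_{j,p,\delta}=\frac{(q-1)^{j+p}\,s^p\,q^{\binom j2+\binom p2+\binom{p+\delta}2}}{[j]!\,[\delta]!}\prod_{r=0}^{\delta-1}\frac{s^2-q^r}{s+q^r},
\]
\[
\gamma_\delta(\alpha_1,\alpha_2,\alpha_3)=\frac{(q^{\alpha_2}-q^{\alpha_1})(q^{\alpha_1}+\rho q^{\alpha_3})(q^{\alpha_2}+\rho q^{\alpha_3})}{(q-1)\,\rho\,[\alpha_1]!\,[\alpha_2]!\,[\alpha_3]!\,(-q/\rho)_{\alpha_1}(-q/\rho)_{\alpha_2}(-\rho)_{\alpha_3+1}} .
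\]

\begin{theorem}\label{main2}
For $0\le u\le v\le n$,
\begin{equation}\label{cn}
c_n(u,v)=[n]!\sum_{\substack{j,p,\delta\ge0,\ \ j+2p+\delta=n\\ v\le p\le u+v-j}}\eta_{j,p,\delta}\ \gamma_\delta(p-v,\ p-u+1,\ u+v-j-p).
\end{equation}
Consequently, $W_{\lambda,u,v}$ occurs in $V$ if and only if
\begin{equation}\label{range}
0\le u\le v\le\tfrac12(D-|\lambda|)\le u+v+e .
\end{equation}
\end{theorem}
\begin{proof}
Formula \eqref{cn} is established in Appendix \ref{app}. Its terms are positive for $\delta\le2e$ and vanish for $\delta>2e$. Under the constraints $j\geq 0$ and $v\le p\le u+v-j$, the number $j+2p$ takes exactly the integer values from $2v$ to $2u+2v$. A positive term therefore exists if and only if $2v\le n\le2u+2v+2e$.
\end{proof}

\begin{corollary}
The algebra $\T$ is a direct sum of full matrix algebras, one for each solution of \eqref{range}, of size
\[
\tfrac12(v-u+1)(\lambda_1-\lambda_2+1)(\lambda_2-\lambda_3+1)(\lambda_1-\lambda_3+2).
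\]
Up to isomorphism, it depends only on $D$ and $e$.
\end{corollary}
\begin{proof}
The semisimple algebra $\T$ acts faithfully on $V$, and the size is $\dim W_{\lambda,u,v}$.
\end{proof}

As an illustration, take $C_3(2)$. Formula \eqref{cn} gives cores of dimensions $1,1,10,154$ in ranks $0,1,2,3$. The flag spaces have dimensions $66,12,3,1$ for $N=3,2,1,0$. The total is $66+7\cdot12+7\cdot3\cdot10+154=514$, in agreement with $|X|=1+63+315+135$.

\subsection{Subspaces of a fixed dimension}

The algebra $\T_\ell$ involves only the products $RL$ and $LR$. We now show that these suffice for irreducibility.

\begin{theorem}\label{main3}
Let $W$ be a submodule of $V$ isomorphic to $W_{\lambda,u,v}$. Then $W\cap V_\ell$ is non-zero if and only if $\lambda_3+u\le D-\ell\le\lambda_1+v$. In that case, it is an irreducible $\T_\ell$-module. Thus \eqref{mult} induces an irreducible decomposition of every $V_\ell$.
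\end{theorem}
\begin{proof}
On $V_\ell$ we have $h=D-\ell-w_2$. A basis of $W\cap V_\ell$ is therefore labeled by the patterns $\ket{\mu,a}$ with $D-\ell-v\le w_2\le D-\ell-u$. Since $w_2$ takes all values from $\lambda_3$ to $\lambda_1$ on $M_\lambda$, the first assertion follows. Write $L_i=R_i^t$.

\emph{Step 1: the basis is connected.} Call two basis vectors linked if $RL$ or $LR$ has a non-zero entry between them. The vector $\ket{\mu,a}$ is linked to each of the following, provided it belongs to the basis:
\begin{itemize}
\item $\ket{\mu,a+1}$, by the term $R_1L_2$ of $RL$;
\item $\ket{\mu+(1,0),a+1}$, by the term $R_1L_3$ of $RL$, through the pattern $(\mu+(1,0),a)$;
\item $\ket{\mu+(0,1),a+1}$, by the term $L_3R_1$ of $LR$, through the pattern $(\mu,a+1)$.
\end{itemize}
No other term of the same matrix changes $(w_1,w_2)$ in the same way, so there is no cancellation. For fixed $w_2$, the patterns form the rectangle
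\[
\max(\lambda_2,w_2)\le\mu_1\le\lambda_1,\qquad \lambda_3\le\mu_2\le\min(\lambda_2,w_2),
\]
which is connected by the last two kinds of links. Consecutive values of $w_2$ are joined by a link of the first kind at $\mu=(\lambda_1,\lambda_3)$. It is thus enough to show that the projector onto each basis vector lies in the image of $\T_\ell$.

\emph{Step 2: a diagonal element.} Let $Y=\sum_aE^*_{\ell,a}(RL-qLR)E^*_{\ell,a}\in\T_\ell$. By \eqref{R123}, we have $R_3L_2=qL_2R_3$ and $R_2L_3=qL_3R_2$. Hence $Y=\sum_i(R_iL_i-qL_iR_i)$, that is,
\[
Y=q^{\ell-a}(E_1F_1-qF_1E_1)+q^{w_2+w_3}(\varphi_{h+1}-q\varphi_h)+sq^{2h+w_2}([w_3]-[w_2]).
\]
By \eqref{phiexp}, $(q-1)(\varphi_{h+1}-q\varphi_h)=(q+1)q^{n-h}-sq^{2h}-C_0$. Using \eqref{comm} and \eqref{EF}, we find that $(q-1)Y$ acts on $\ket{\mu,a}$ by the scalar
\[
C(a)-q^\ell\chi(\mu_1-a,\,a-\mu_2),\qquad \chi(b,c)=q^{b+1}+q^{-c}-(q+1)q^{b-c},
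\]
where $C(a)$ does not depend on $\mu$.

\emph{Step 3: the values of $\chi$ for $b,c\ge0$.} We have $\chi(0,0)=0$ and
\[
\chi(b,c)=q^{-c}\big(1+q^b(q^{c+1}-q-1)\big)\quad(b\ge1),\qquad \chi(0,c+1)=q^{-c}(q^{c+1}-1).
\]
The integers in parentheses are congruent to $1$ and $-1$ modulo $q$, respectively. In each family, the value therefore determines $c$, and then $b$. The two families can meet only if $q=2$ and $2^{c+1}-2=2^b(2^{c+1}-3)$, which forces $b=c=1$. So $\chi$ is injective, except that $\chi(1,1)=\chi(0,2)$ when $q=2$.

The joint spectral projectors of $Y$ and $w_1$ thus have rank one, with one possible exception for each $a$. This is the projector $Q$ onto the span of
\[
\xi_1=\ket{(a,a-2),a}\quad\text{and}\quad\xi_2=\ket{(a+1,a-1),a},
\]
when both are in the basis. In that case $\xi=\ket{(a+1,a-2),a+1}$ is also in the basis, and its projector $Q'$ is one of those of rank one. By Step 1, $RL$ has a non-zero entry between $\xi$ and $\xi_1$. Its entry between $\xi$ and $\xi_2$ is zero, because their values of $w_2$ differ by $2$. Hence $Q\,RL\,Q'\,RL\,Q$ is a non-zero multiple of the projector onto $\xi_1$. Subtracting that projector from $Q$ gives the one onto $\xi_2$.
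\end{proof}

\subsection{Dual polar graphs and the parameters $(r,t,d)$}

On $V_D$ we have $w_2=h=0$, so only the modules with $\lambda_3=u=0$ contribute, and the flags reduce to subspaces $U=U'$. Let $\xi$ be the unit vector of corank $0$ in a summand $\J_n(0,v)$ of $V_K^\circ$, and put $\ket U=\iota_K(\ket{U,U}\otimes\xi)$. This vector is supported at distance $i=D-\dim U$ from $x_0$. Equation \eqref{R123} gives
\begin{equation}\label{lattice}
A\ket U=a_i\ket U+\sqrt{sq^i}\sum_{U^-}\ket{U^-}+\sqrt{sq^{i-1}}\sum_{U^+}\ket{U^+},
\end{equation}
where $U^-$ runs over the hyperplanes of $U$, $U^+$ runs over its covers in $K$, and
\[
a_i=q^i[D-i]+q^{i-n}\varphi_1+s[i-n]-[D]=\frac{q^i(sq^{v-n}-q^{-v})+1-s}{q-1}.
\]
So $A$ is a direct sum of weighted subspace lattices for every type and every $q$. Define
\begin{equation}\label{omega}
\omega(p,\delta)=\frac{\eta_{0,p,\delta}}{[p]!\,(-q^{\delta+1}/s)_p}.
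\end{equation}
For $u=0$, the sum \eqref{cn} has at most one term, and $c_n(0,v)=[n]!\,\omega(v,n-2v)$ for $2v\le n$.

Order the eigenvalues of $A$ as $\theta_k=s[D-k]-[k]$. Recall that an irreducible $\T_D$-module with endpoint $r$, dual endpoint $t$ and diameter $d$ is supported at the distances $r,\dots,r+d$, and that $A$ has the simple eigenvalues $\theta_t,\dots,\theta_{t+d}$ on it \cite{TerI,TerIII,Wor}.

\begin{corollary}
The triple $(r,t,d)$ occurs in a dual polar graph if and only if
\[
0\le t\le r,\qquad 0\le d\le D-r,\qquad D\le 2t+d\le D+2e .
\]
Its multiplicity is the product
\[
\frac{[D]!}{[2D-2r-d]!}\ d_{(D-r,\,D-r-d,\,0)}\ \omega(r-t,\ 2t+d-D).
\]
\end{corollary}
\begin{proof}
For $\lambda_3=u=0$, the part of $W_{\lambda,0,v}$ in $V_D$ has one basis vector for each $a$ with $\lambda_2\le a\le\lambda_1$. Hence $r=D-\lambda_1$, $d=\lambda_1-\lambda_2$ and $n=2r+d-D$. Equating $\sum_{i=r}^{r+d}a_i$ with $\sum_{k=t}^{t+d}\theta_k$ gives
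\[
sq^{r+v-n}-q^{r-v}=sq^{D-t-d}-q^t .
\]
The right side is strictly decreasing in $t$, and $t=r-v$ is a solution. Thus $(\lambda,v)$ and $(r,t,d)$ determine each other. Now apply Theorems \ref{main1}--\ref{main3}.
\end{proof}

For $s=q$, put $\epsilon=1-(n-2v)\in\{1,0,-1\}$. Then $a_i=\epsilon q^{i-n/2}-1$, and \eqref{lattice} becomes the formula for $A$ in \cite[Theorem 7.1]{BCV}, with $n$ the rank of the symmetric matrix used there and $\epsilon$ its type. The corollary becomes \cite[Theorem 7.2]{BCV}.

\section{Concluding remarks}

The standard module of every finite classical polar space has been decomposed with respect to a maximal isotropic subspace, with all isomorphism classes and multiplicities. The weighted subspace lattices of \cite{BCV} appear as the top layer of weighted flag spaces.

Two questions are not settled here. First, for $0<\ell<D$ we have not determined which of the irreducible $\T_\ell$-modules of Theorem \ref{main3} are isomorphic to each other. Second, one would like to allow a reference subspace $x_0$ which is not maximal. Section \ref{s4} does not use maximality, so the splitting into flag spaces and cores remains valid. The core then carries a further grading by $\dim(y\cap x_0^\perp)$, and we have not decomposed it under the larger algebra.

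\appendix
\section{Proof of formula \eqref{cn}}\label{app}

We fix the type and let the rank vary. The multiplicities are recovered from a triangular system of traces, an idea also used in \cite{CMT}. Throughout, $0\le k\le h$ and $i=h-k$. Let $\tau_n(k,h)$ be the trace of $L^iR^i$ on the part of corank $h$ of the core in rank $n$. By \eqref{phi},
\begin{equation}\label{system}
\tau_n(k,h)=\sum_{u\le k,\ v\ge h}c_n(u,v)\,\Phi(u,v),\qquad \Phi(u,v)=\prod_{r=k+1}^h\varphi_r .
\end{equation}
This system is triangular for the inclusion of the intervals $[u,v]$, and its diagonal is positive. It therefore suffices to compute the traces and to verify that \eqref{cn} is a solution.

We use the formal series
\[
\exp_q(x)=\sum_{m\geq 0}\frac{x^m}{[m]!},\qquad \Exp_q(x)=\sum_{m\geq 0}\frac{q^{\binom m2}x^m}{[m]!}=\frac1{\exp_q(-x)}.
\]
From $\exp_q(qx)=(1+(q-1)x)\exp_q(x)$ and the $q$-binomial theorem,
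\begin{equation}\label{qbin}
\frac{\exp_q(q^mx)}{\exp_q(x)}=\sum_{j=0}^m\qb mj q^{\binom j2}(q-1)^jx^j .
\end{equation}

\begin{lemma}\label{traces}
The series $G_{k,h}(x)=\sum_n\tau_n(k,h)\,x^n/[n]!$ equals
\[
\frac{[i]!}{[k]!}\,(q-1)^h\,s^{h+i}\,q^{3\binom h2-\binom k2}\,x^{2h}\,\Exp_q(-q^ix)\,\Exp_q(sq^hx).
\]
\end{lemma}
\begin{proof}
Work in rank $D$, and call $y$ \emph{free} if $y\cap x_0=0$. By Case 3 in the proof of Proposition \ref{coprod}, with $K=x_0$, a free subspace of corank $r$ has $[r]sq^{r-1}$ free covers. Counting chains, a free subspace of corank $h$ lies in exactly
\begin{equation}\label{free}
\qb hk s^iq^{\binom h2-\binom k2}
\end{equation}
free subspaces of corank $k$.

\emph{The case $k=h$.} Apply \eqref{free} to the zero subspace. There are $\qb Dh s^\ell q^{\binom\ell2+\ell h}$ free subspaces of dimension $\ell=D-h$. In Proposition \ref{decomp}, they account for the vectors with $w_1=0$. The number of pairs $U'\subseteq K\subseteq x_0$ of given dimensions is $[D]!/([w_2]!\,[w_3]!\,[n]!)$. Marking the corank by $\zeta$, we get
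\[
\exp_q(x)\exp_q(\zeta x)\sum_hG_{h,h}(x)\,\zeta^h=\sum_\ell\frac{s^\ell q^{\binom\ell2}x^\ell}{[\ell]!}\exp_q(q^\ell\zeta x).
\]
Divide by $\exp_q(\zeta x)$, use \eqref{qbin} and extract the coefficient of $\zeta^h$:
\begin{equation}\label{Ghh}
\exp_q(x)\,G_{h,h}(x)=\frac{(q-1)^hs^hq^{2\binom h2}x^{2h}}{[h]!}\Exp_q(sq^hx).
\end{equation}

\emph{The general case.} Let $Z_h$ be the space of vectors of corank $h$ which are supported on free subspaces and annihilated by $R_1$, the part of $R$ that raises $\dim(y\cap x_0)$. By \eqref{comm}, these conditions mean $w_1=w_2=0$. So $Z_h$ is the part of corank $h$ of $\bigoplus_K\iota_K(\ket{0,0}\otimes V_K^\circ)$. On the summand labeled by $K$, the matrix $R$ acts as $q^{N/2}R'$. In particular $RZ_h\subseteq Z_{h-1}$. For an orthonormal basis $\{\xi\}$ of $Z_h$,
\begin{equation}\label{sumsq}
\sum_\xi\|R^i\xi\|^2=\sum_N\qb DN q^{Ni}\,\tau_{D-N}(k,h).
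\end{equation}

The matrix $R_1$ does not change $B=y^\perp\cap x_0$. We may thus choose each $\xi$ supported on subspaces with one value of $B$, of dimension $h$. A free $y'$ of corank $k$ contains at most one of these subspaces, namely $y'\cap B^\perp$. Since $R^i\xi$ is supported on free subspaces, \eqref{free} gives
\[
\|R^i\xi\|^2=\kappa,\qquad \kappa=([i]!)^2\qb hk s^iq^{\binom h2-\binom k2}.
\]
Hence \eqref{sumsq} equals $\kappa\dim Z_h=\kappa\sum_N\qb DN\tau_{D-N}(h,h)$. As this holds for every $D$,
\[
\exp_q(q^ix)\,G_{k,h}(x)=\kappa\,\exp_q(x)\,G_{h,h}(x),
\]
and \eqref{Ghh} completes the proof.
\end{proof}

\begin{lemma}\label{expansion}
With $\omega$ as in \eqref{omega}, $\ \Exp_q(-x)\Exp_q(sx)=\sum_{p,\delta\ge0}\omega(p,\delta)\,x^{2p+\delta}$.
\end{lemma}
\begin{proof}
Treat $s$ as an indeterminate. The left side $f(x)=\sum f_mx^m$ satisfies $f(x)=(1+(q-1)x)(1-(q-1)sx)f(qx)$. Thus $f_0=1$ and
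\begin{equation}\label{rec}
[m]f_m=(q-1)sq^{m-2}f_{m-2}+(s-1)q^{m-1}f_{m-1}.
\end{equation}
Set $\omega=0$ at negative arguments. For $m=2p+\delta$, we claim that
\begin{align*}
[m]\,\omega(p,\delta)={}&(q-1)sq^{m-2}\,\omega(p-1,\delta)+q^{m-1}\frac{s^2-q^{\delta-1}}{s+q^{\delta-1}}\,\omega(p,\delta-1)\\
&+q^{m-1}\frac{s(q^{\delta+1}-1)}{s+q^{\delta+1}}\,\omega(p-1,\delta+1).
\end{align*}
Indeed, the three terms on the right, divided by $\omega(p,\delta)$, are
\[
\frac{[p](s+q^{p+\delta})}{s},\qquad \frac{q^p[\delta](s+q^{p+\delta})}{s+q^\delta},\qquad \frac{q^{p+\delta}[p](s^2-q^\delta)}{s(s+q^\delta)},
\]
and they add up to $[2p+\delta]$. Now sum over $2p+\delta=m$. Since
\[
(s^2-q^\delta)+s(q^\delta-1)=(s-1)(s+q^\delta),
\]
the sums $\sum_{2p+\delta=m}\omega(p,\delta)$ satisfy \eqref{rec}. Also $\omega(0,0)=1$.
\end{proof}

The last ingredient is Milne's fundamental theorem \cite{Milne}, stated as in \cite[Section 2]{Ros}. In three variables, with $\Delta(z)=\prod_{l<l'}(z_l-z_{l'})$ and $Z_l=z_lq^{m_l}$, it reads
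\begin{equation}\label{milne}
\sum_{\substack{m_1,m_2,m_3\ge0\\ m_1+m_2+m_3=M}}\frac{\Delta(Z)}{\Delta(z)}\prod_{l,l'=1}^3\frac{(b_{l'}z_l/z_{l'})_{m_l}}{(qz_l/z_{l'})_{m_l}}=\frac{(b_1b_2b_3)_M}{(q)_M}.
\end{equation}

\begin{lemma}\label{summation}
Let $n=j+2p+\delta$ with $j,\delta\geq0$ and $j\le k\le h\le p$. Write $\alpha=(p-v,\ p-u+1,\ u+v-j-p)$. Then
\begin{equation}\label{Sigma}
\sum_{\substack{u\le k,\ h\le v\le p\\ u+v\ge j+p}}\gamma_\delta(\alpha)\,\Phi(u,v)=\frac{s^i\,q^{ij+\binom h2-\binom k2}\,[i]!}{[k-j]!\,[p-h]!\,(-q/\rho)_{p-h}} .
\end{equation}
\end{lemma}
\begin{proof}
The condition $v\ge h$ may be dropped, with $\varphi_r$ still given by \eqref{phi}. Indeed, for $k\le v<h$ the product $\Phi$ contains the factor $\varphi_{v+1}=0$. The terms with $v<k$ cancel under the involution $(u,v)\mapsto(v+1,u-1)$. It preserves each $\varphi_r$ and exchanges $\alpha_1$ with $\alpha_2$, so it changes the sign of $\gamma_\delta$.

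The enlarged sum runs over the triples $m=(\alpha_1,\,k-u,\,\alpha_3)$ of non-negative integers with total $M=k-j$. Put $\nu=p-k$, and in \eqref{milne} take
\[
z=(1,\ q^{\nu+1},\ -\rho),\qquad (b_1,b_2,b_3)=(0,\ q^{i+1},\ 0).
\]
Then $Z=(q^{\alpha_1},q^{\alpha_2},-\rho q^{\alpha_3})$, and \eqref{phi} becomes
\[
\varphi_r=-\frac{q^{n+1-r}}{(q-1)^2}\prod_{l=1}^3(1-q^{r-p-1}Z_l).
\]
Let $\Phi_0$ be the value of $\Phi$ obtained by replacing $Z$ with $z$ in this expression:
\[
\Phi_0=\prod_{r=k+1}^hq^j[p+1-r][r-k](q^{p+\delta}+sq^{r-1})
=s^iq^{ij+\binom h2-\binom k2}\,\frac{[i]!\,[\nu]!\,(-q/\rho)_\nu}{[p-h]!\,(-q/\rho)_{p-h}} .
\]
The factors of \eqref{milne} with $l'=2$ multiply to
\[
\prod_{l=1}^3\frac{(q^{-\nu}Z_l)_i}{(q^{-\nu}z_l)_i}=\frac{\Phi(u,v)}{\Phi_0}.
\]
Here we rewrite the factors for generic $z_1$ and then set $z_1=1$, which is allowed because $i\le\nu$. The remaining factors of \eqref{milne} give
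\begin{multline*}
\frac{\Delta(Z)}{\Delta(z)}\cdot\frac{1}{(q)_{\alpha_1}(-q/\rho)_{\alpha_1}}\cdot\frac{(q)_{\nu+1}(-q/\rho)_{\nu+1}}{(q)_{\alpha_2}(-q/\rho)_{\alpha_2}}\cdot\frac1{(-q\rho)_{\alpha_3}(q)_{\alpha_3}}\\
=(1-q)^{-M}\,[\nu]!\,(-q/\rho)_\nu\ \gamma_\delta(\alpha).
\end{multline*}
The right side of \eqref{milne} is $(1-q)^{-M}/[M]!$. The sum is therefore $\Phi_0/([M]!\,[\nu]!\,(-q/\rho)_\nu)$, as claimed.
\end{proof}

We can now conclude. By \eqref{qbin},
\[
\Exp_q(-q^ix)=\Exp_q(-q^hx)\sum_{j=0}^k\qb kj q^{\binom j2+ij}(q-1)^jx^j .
\]
Insert this in Lemma \ref{traces}, and apply Lemma \ref{expansion} with $x$ replaced by $q^hx$. This gives
\[
\frac{\tau_n(k,h)}{[n]!}=\sum_{\substack{j+2p+\delta=n\\ j\le k,\ p\ge h}}\frac{[i]!\,(q-1)^{h+j}s^{h+i}}{[j]!\,[k-j]!}\ q^{3\binom h2-\binom k2+\binom j2+ij+h(2p+\delta-2h)}\ \omega(p-h,\delta).
\]
Use $\binom m2=\binom{m-h}2+\binom h2+h(m-h)$ for $m=p$ and for $m=p+\delta$. The summand is then $\eta_{j,p,\delta}$ times the right side of \eqref{Sigma}.

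On the other hand, substitute \eqref{cn} in the right side of \eqref{system}. Every term has $j\le u\le k$ and $p\ge v\ge h$. Summing first over $(u,v)$ by Lemma \ref{summation}, we obtain the same expression for $\tau_n(k,h)$. So \eqref{cn} solves \eqref{system}, and the solution is unique. \qed

\end{document}
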